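\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsthm}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tors}{\mathrm{tors}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

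\begin{document}

\title{Galois module structure and abelian varieties with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an elliptic curve, torsion points have trivial class invariants away from the primes $2$ and $3$. We prove that this fails for every simple CM abelian variety of dimension at least two, at every odd ordinary prime, and we deduce a negative answer to a question of Gillibert. We also show that, after a fixed extension of the base field, the vanishing is restored in all dimensions by passing to the maximal order or by adjoining roots of unity. This second result uses Leopoldt's conjecture for the reflex field, and is unconditional for abelian surfaces and for abelian CM fields.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Dividing a point of an abelian variety by an isogeny produces a Galois module over a Hopf order. M. J. Taylor conjectured in \cite{Tay} that this module has trivial class when one divides a torsion point of an elliptic curve with complex multiplication. For isogenies of degree prime to $6$ the conjecture was established by Srivastav and Taylor \cite{SrT}, and the hypothesis of complex multiplication was later removed by Agboola \cite{Ag2} and Pappas \cite{Pap}. Cassou-Nogu\`es, Gillibert and Jehanne \cite{CGJ} asked what remains of this in higher dimension. They doubted that the statement could hold in general, but hoped that some abelian varieties would satisfy it, and they studied Jacobians of quotients of Fermat curves with this aim. Here we determine the CM abelian varieties for which the statement holds at almost all primes, and we prove a substitute for it in arbitrary dimension.

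%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Class invariants of abelian varieties}

All number fields are taken inside $\Qb\subset\mathbb{C}$, and $\Zb$ is the ring of all algebraic integers. For a number field $L$ we write $\OO_L$ for its ring of integers and $\Omega_L$ for $\Gal(\Qb/L)$.

Let $A/L$ be an abelian variety with everywhere good reduction, let $\A$ be the abelian scheme over $\OO_L$ which extends it, and let $\lambda:A\to A$ be an isogeny. The kernel $\G$ of $\lambda$ on $\A$ is finite and flat. Its Cartier dual $\G^D$ is the spectrum of a Hopf order $\mathfrak{A}$. The fibre of $\lambda$ above a point $P\in A(L)=\A(\OO_L)$ is a $\G$-torsor $\delta(P)$ for the fppf topology. Composing $\delta$ with the map $\pi$ of Waterhouse \cite{Wat}, one obtains the \emph{class-invariant homomorphism}
$$
\begin{CD}
\Psi_{L,\lambda}: A(L) @>\delta>> H^1(\OO_L,\G) @>\pi>> \Pic(\G^D)=\Cl(\mathfrak{A}).
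\end{CD}
$$
Following \cite{CGJ}, we also consider the coarser invariant
$$
\Phi_{L,\lambda}:A(L)\longrightarrow \Cl(\mathfrak{M})
$$
obtained by extending scalars to the maximal order $\mathfrak{M}$ of $\mathfrak{A}\otimes L$.

Let us say that $A$ has \emph{Taylor's property} at a prime $p$ if
$$
A(L')_{\tors}\subseteq\ker(\Psi_{L',p^n})
$$
for every finite extension $L'/L$ and every $n\geq 1$. Elliptic curves have this property at every $p\geq 5$, by \cite{Ag2} or \cite[Theorem~A]{Pap}.

Two kinds of counterexamples have been given in higher dimension. Pappas \cite[Theorem~C]{Pap} constructed abelian surfaces over affine curves over finite fields, the base depending on $p$. Over number fields, Gillibert \cite{Gil} used Weil restrictions of elliptic curves, of dimension $p$, and obtained examples for $p=3$ and $p=5$. Both constructions leave open the possibility that only finitely many primes are at fault once the field and the dimension are fixed. This is the content of \cite[Question~1.4]{Gil}, which we state in the case of good reduction.

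\begin{question}
\label{question}
Given a number field $L$ and an integer $g$, is there an integer $Q(L,g)\geq 1$ such that, for every abelian scheme $\A$ of relative dimension $g$ over $\OO_L$ and every $m$ prime to $Q(L,g)$, the Poincar\'e bundle is trivial on $\A[m]\times\A^t[m]$?
\end{question}

On the positive side, let $\ell\geq 5$ be a prime satisfying Vandiver's conjecture. It is shown in \cite{CGJ} that $\Phi_{L,1-\zeta}$ vanishes on the torsion points of the Jacobian of $y^\ell=x(1-x)$ over a certain field $L$ of good reduction, $\zeta$ being a primitive $\ell$-th root of unity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Statement of the results}

We fix a CM field $E$ and a CM type $\Theta$ of $E$, with reflex field $K$. An abelian variety $A/L$ is \emph{of type $(E,\Theta)$} if $\OO_E$ acts on $A$ over $L$, and acts on $\mathrm{Lie}(A)\otimes_L\Qb$ by the direct sum of the embeddings in $\Theta$. In this case $L$ contains $K$. The field $K$ is quadratic only when $A$ is geometrically isogenous to a power of an elliptic curve. In particular, $[K:\Q]>2$ when $A$ is geometrically simple of dimension at least two. By \cite{SeT}, $A$ has everywhere good reduction after a finite extension of $L$.

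Our first result, proved in Section~\ref{section_nontrivial}, says that $\Psi$ is nearly injective on suitable torsion subgroups.

\begin{thm}
\label{thmA}
Let $A/L$ be of type $(E,\Theta)$, with everywhere good reduction, and assume that $[K:\Q]>2$. Let $p$ be an odd prime which splits completely in $E$, let $\p$ be a prime of $E$ above $p$, and put $L_n=L(A[\p^n])$. Then there is a constant $C$ such that
$$
\#\bigl(A[\p^n]\cap\ker(\Psi_{L_n,\lambda})\bigr)\leq C
$$
for every $n\geq 1$ and every $\lambda\in\OO_E$ with $\ord_\p(\lambda)=n$.
\end{thm}

The group $A[\p^n]$ is cyclic of order $p^n$, so the class invariant of a generator has order at least $p^n/C$.

\begin{cor}
\label{cor_class}
Let $A/L$ be an abelian variety of CM type with everywhere good reduction, all of whose endomorphisms are defined over $L$. Then $A$ has Taylor's property at all but finitely many primes if and only if it is isogenous to a product of elliptic curves. Otherwise the property fails on a set of primes of positive density.
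\end{cor}

\begin{cor}
\label{cor_question}
Under the hypotheses of Theorem~\ref{thmA}, the Poincar\'e bundle has order at least $p^n/C$ in $\Pic(\A[p^n]\times\A^t[p^n])$. For every $g\geq 2$ there is therefore a number field over which Question~\ref{question} has a negative answer.
\end{cor}

\begin{rmq}
\begin{enumerate}
\item When $\p^n$ is principal we may take for $\lambda$ a generator of $\p^n$. The points of $\ker\lambda$ are then rational over $L_n$, and $\lambda$ is prime to the number of roots of unity of $E$. Thus every hypothesis of Taylor's conjecture, as stated in \cite[Conjecture~1.1]{CGJ}, is fulfilled except the one on the dimension.
\item For $A$ geometrically simple, the primes which split completely in $E$ are exactly those above which all the reductions of $A$ are ordinary.
\item For a prime $\ell\geq 5$, the Jacobian of $y^\ell=x(1-x)$ has everywhere good reduction over $\Q(\mu_\ell,2^{1/\ell})$, by \cite[\S2.2]{CGJ}. Its CM type is $\{1,\dots,(\ell-1)/2\}\subset(\Z/\ell\Z)^\times$. The sum of these residues is non-zero, so the type has trivial stabiliser and $K=\Q(\mu_\ell)$. Hence this Jacobian fails Taylor's property at every prime $p\equiv 1\bmod \ell$.
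\end{enumerate}
\end{rmq}

We now turn to what does survive of the theorem of Srivastav and Taylor. The following is proved in Section~\ref{section_trivial}.

\begin{thm}
\label{thmB}
Let $p$ be an odd prime, unramified in $E$, such that Leopoldt's conjecture holds for $K$ and $p$. There is a finite abelian $p$-extension $H/K$, unramified outside $p$ and depending only on $K$ and $p$, with the following property. Let $L\supseteq H$, let $A/L$ be of type $(E,\Theta)$ with everywhere good reduction, and let $\lambda\in\OO_E$ be non-zero. Then:
\begin{enumerate}
\item[(a)] $A(L)[p^\infty]\subseteq\ker(\Phi_{L,\lambda})$.
\item[(b)] Suppose moreover that $p$ splits completely in $E$, that $A[\lambda]\subseteq A(L)$, and that $\mu_{p^{k+1}}\subset L$, where $k=\max_{\p\mid p}\ord_\p(\lambda)$. Then $A(L)[p^\infty]\subseteq\ker(\Psi_{L,\lambda})$.
\end{enumerate}
If every unit of $K$ which is locally a $p$-th power at all places above $p$ is a $p$-th power in $K$, one may take for $H$ the Hilbert $p$-class field of $K$.
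\end{thm}

\begin{rmq}
\begin{enumerate}
\item Leopoldt's conjecture holds for $K$ when $\dim A\leq 2$, since the unit rank is then at most one. It also holds when $E$ is abelian over $\Q$, by Brumer's theorem \cite{Bru}. For an elliptic curve $L$ contains the Hilbert class field of $K$, so the condition $L\supseteq H$ is automatic. In that case we recover, without elliptic functions, the maximal order form of the theorem of \cite{SrT} at unramified primes.
\item When $L\supseteq H$, the large classes of Theorem~\ref{thmA} lie in the kernel of $\Cl(\mathfrak{A})\to\Cl(\mathfrak{M})$. The kernels of $\Phi$ and $\Psi$, whose comparison is raised in \cite[Remark~1.3]{CGJ}, can therefore be very far apart on torsion points.
\item Suppose that $p$ splits completely in $E$, that $\lambda=p^k$ with $k\geq 1$, and that $L\supseteq H$ is a field of definition of the points of $A[p^k]$. Then $\mu_{p^k}\subset L$. Applying (b) over $L(\mu_{p^{k+1}})$ and taking norms, we see that $p\Psi_{L,\lambda}$ vanishes on torsion points. We do not know whether this last factor $p$ can be removed, nor whether $H$ is really needed. We also leave open the behaviour of $\Psi$ at non-ordinary primes.
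\end{enumerate}
\end{rmq}

The proof of Theorem~\ref{thmA} attaches to a resolvent the quotient which, for Gauss sums, is computed by the Hasse--Davenport product formula. The congruence satisfied by Coleman's norm operator \cite{Col} shows that this quotient is close to a root of unity at half of the places above $p$, and that the root of unity depends on the place. Complex conjugation and Iwasawa theory forbid this. The use of complex conjugation to obstruct normal integral bases goes back to Brinkhuis \cite{Bri}.

Theorem~\ref{thmB} rests on a variant of the determinant argument which proves the principal ideal theorem (see \cite{AT}). Normal bases in $\Z_p$-extensions, with $p$ inverted, were studied by Kersten and Michali\v{c}ek \cite{KM} and by Greither \cite{Gre}, who relates them to Leopoldt's conjecture. What we need here is a statement that holds at all levels of a ray class field tower, under an assumption on the bottom field alone.

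%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Torsion points and non-trivial Galois modules}
\label{section_nontrivial}

The first two subsections collect facts that are used for both theorems. From now on $p$ is odd.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Resolvents}

The description of the kernel of $\pi$ by resolvents is classical (see for instance \cite{Ag3}). We include the form that we need. Cartier duality identifies $\G(\Qb)=\G(\Zb)$ with a subgroup of the units of $\mathfrak{A}\otimes_{\OO_L}\Zb$, a ring on which $\Omega_L$ acts through the second factor. We write $\langle\,,\rangle$ for the Cartier pairing.

\begin{lem}
\label{resolvent}
Let $P\in A(L)$, choose $P'\in A(\Qb)$ with $\lambda P'=P$, and put $t_\sigma=\sigma P'-P'$ for $\sigma\in\Omega_L$.
\begin{enumerate}
\item[(1)] $\Psi_{L,\lambda}(P)=0$ if and only if there is $r\in(\mathfrak{A}\otimes\Zb)^\times$ such that $\sigma(r)=t_\sigma r$ for all $\sigma\in\Omega_L$.
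\item[(2)] For $Q\in\G^D(L)$, the class $Q^*\Psi_{L,\lambda}(P)\in\Cl(\OO_L)$ is zero if and only if there is $r\in\Zb^\times$ such that $\sigma(r)=\langle t_\sigma,Q\rangle r$ for all $\sigma\in\Omega_L$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to sign, $\Psi_{L,\lambda}(P)$ is the class of the invertible $\mathfrak{A}$-module $\mathcal{L}$ obtained by pushing out $\delta(P)$ along the Cartier pairing. The point $P'$ trivialises $\delta(P)$ over $\Zb$. It therefore gives a basis $e$ of $\mathcal{L}\otimes\Zb$ with $\sigma(e)=t_\sigma e$. The other bases are the elements $r^{-1}e$ with $r$ a unit, and such a basis is invariant exactly when $\sigma(r)=t_\sigma r$. As $\mathcal{L}$ is projective over $\OO_L$, the module of invariants of $\mathcal{L}\otimes\Zb$ is $\mathcal{L}$. By faithful flatness, an element of $\mathcal{L}$ is a basis if and only if it is one over $\Zb$. This proves (1), and the same argument applied to $Q^*\mathcal{L}$ proves (2).
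\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Galois action on torsion points}
\label{sub_cm}

Let $A/L$ be of type $(E,\Theta)$ with everywhere good reduction. We assume that $p$ is unramified in $E$, hence also in $K$. We denote by $M$ the maximal abelian pro-$p$ extension of $K$ unramified outside $p$, and we put $\Gamma=\Gal(M/K)$. The reflex norm, from elements, ideals or id\`eles of $K$ to those of $E$, is written $N_\Theta$.

The action on $A[p^\infty]$ is given by a character $\rho:\Omega_L\to(\OO_E\otimes\Z_p)^\times$. The target is the product of a finite group of order prime to $p$ and of the torsion-free group $1+p(\OO_E\otimes\Z_p)$. Let $\rho_1$ be the component of $\rho$ in the second factor.

\begin{lem}
\label{factor}
The character $\rho_1$ factors through $\Gal(LM/L)$.
\end{lem}

\begin{proof}
Let $\sigma\in\Omega_L$, and let $s$ be a finite id\`ele of $K$ whose Artin symbol is $\sigma|_{K^{\mathrm{ab}}}$. By the main theorem of complex multiplication \cite[Theorem~18.6]{Shi}, $\sigma$ acts on $A(\Qb)_{\tors}$ as a unit id\`ele $\alpha N_\Theta(s)^{-1}$, where $\alpha\in E^\times$ and $\alpha\bar\alpha\in\Q$.

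Suppose that $\sigma$ is trivial on the maximal abelian extension of $K$ unramified outside $p$. We may then take for $s$ a unit id\`ele whose $p$-component $s_p$ lies in the closure of $\OO_K^\times$. Then $\alpha$ is a unit with $\alpha\bar\alpha=1$, hence a root of unity. For the same reason $N_\Theta(\OO_K^\times)$ consists of roots of unity of $E$, so $N_\Theta(s_p)$ has finite order. Thus $\rho_1(\sigma)=1$. The lemma follows, because $\rho_1$ has pro-$p$ image.
\end{proof}

Suppose now that $p$ splits completely in $E$, hence also in $K$, and fix $\p\mid p$ in $E$. Then $A[\p^\infty]\simeq\Q_p/\Z_p$, and $\Omega_L$ acts on it by a character $\psi:\Omega_L\to\Z_p^\times$. Let $\Sigma$ be the set of primes $v\mid p$ of $K$ such that $\p$ does not divide $N_\Theta(v)$. We call \emph{$p$-adic type} of $K$ a set of primes above $p$ containing exactly one member of each pair $\{v,\bar v\}$.

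\begin{lem}
\label{frobenius}
\begin{enumerate}
\item[(1)] The set $\Sigma$ is a $p$-adic type. The group schemes $\A[\p^n]$ are \'etale above $\Sigma$ and of multiplicative type above $\bar\Sigma$.
\item[(2)] The character $\log\psi$ extends to a continuous homomorphism $w:\Omega_K\to\Q_p$ which factors through $\Gamma$ and is unramified at $\Sigma$.
\item[(3)] The numbers $w(\Frob_v)$, for $v\in\Sigma$, are pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak{P}$ be a prime above $v$ of the Galois closure of $E$. The map $\theta\mapsto\theta^{-1}(\mathfrak{P})$ is a bijection from the embeddings of $E$ to the primes of $E$ above $p$, and
$$
N_\Theta(v)=\prod_{\theta\in\Theta}\theta^{-1}(\mathfrak{P}).
$$
Hence $N_\Theta(v)N_\Theta(\bar v)=p\OO_E$, and $\Sigma$ is a $p$-adic type. Replacing $\mathfrak{P}$ by a conjugate $\tau\mathfrak{P}$ amounts to replacing $\Theta$ by $\tau^{-1}\Theta$, and $K$ is the fixed field of the stabiliser of $\Theta$. The ideals $N_\Theta(v)$, for $v\mid p$, are therefore pairwise distinct.

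Let $\tilde v$ be a prime of $L$ above $v$, of residue degree $f$. By the formula of Shimura and Taniyama \cite[\S13.1]{Shi}, the Frobenius endomorphism of the reduction of $A$ at $\tilde v$ is a generator $\alpha_{\tilde v}\in\OO_E$ of $N_\Theta(v)^f$. The $p$-divisible group $\A[\p^\infty]$ has height one, so it is \'etale or multiplicative at $\tilde v$. It is \'etale exactly when $\alpha_{\tilde v}\notin\p$. This proves (1). In the \'etale case $\psi$ is unramified at $\tilde v$, and $\psi(\Frob_{\tilde v})$ is the image of $\alpha_{\tilde v}$ in $E_\p=\Q_p$.

By Lemma~\ref{factor}, $\log\psi$ is a homomorphism from an open subgroup of $\Gamma$ to $\Q_p$, so it extends uniquely to $\Gamma$. For $v\in\Sigma$ the extension $w$ kills an open subgroup of the inertia group, hence the whole of it. This proves (2).

Finally $f\,w(\Frob_v)=\log\alpha_{\tilde v}$ for $v\in\Sigma$. If $w(\Frob_v)=w(\Frob_{v'})$ then, with obvious notation, $\alpha_{\tilde v}^{f'}/\alpha_{\tilde v'}^{f}$ is a $\p$-adic unit with logarithm zero, hence a root of unity. It follows that $N_\Theta(v)=N_\Theta(v')$, and so $v=v'$.
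\end{proof}

We record the shape of the cocycle of Lemma~\ref{resolvent}. Let $P\in A(L)$ generate $A[\p^n]$, and suppose that $k=\ord_\p(\lambda)$ satisfies $1\leq k\leq n$. We may choose $P'\in A[\p^{n+k}]$. Then $P_0=p^nP'$ generates $A[\p^k]$. Since $\psi-1\equiv\log\psi \bmod p^{2n}$ on $\Omega_L$, we have
\begin{equation}
\label{cocycle}
t_\sigma=\bigl(p^{-n}w(\sigma)\bigr)P_0\qquad(\sigma\in\Omega_L).
\end{equation}
The group scheme $\A[\p^k]$ is a direct factor of $\G$. Away from $\bar\Sigma$ it is \'etale, and $P_0$ identifies it with $\Z/p^k\Z$. Its dual is then identified, away from $\bar\Sigma$, with $\mu_{p^k}$, in such a way that $P_0$ becomes the coordinate $X$ of $\mu_{p^k}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Units congruent to roots of unity}

In this subsection $K$ is any CM field in which $p$ splits completely, and $\Sigma$ is a $p$-adic type of $K$. We fix primitive $p^j$-th roots of unity $\zeta_j$ with $\zeta_{j+1}^p=\zeta_j$. We put $K_j=K(\zeta_j)$ and we let $K_j^+$ be its maximal real subfield. Each $v\in\Sigma$ is totally ramified in $K_j$, with completion $F_j=\Q_p(\zeta_j)$. The places of $K_j^+$ above $p$ correspond bijectively to the elements of $\Sigma$, and have the same completions. Congruences modulo $p^i$ with $i\leq 0$ are understood to be empty.

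\begin{prop}
\label{rigidity}
There is a constant $c_0$ with the following property. Let $j\geq1$, let $u\in K_j^\times$ be a unit outside $p$, and let $(a_v)_{v\in\Sigma}$ be integers such that $u\equiv\zeta_j^{a_v}\bmod p$ in the completion at each $v\in\Sigma$. Then the $a_v$ are all congruent modulo $p^{j-c_0}$.
\end{prop}

We need two lemmas. Let $\gamma$ be the automorphism of $\bigcup K_j$ over $K$ (or of $\bigcup F_j$ over $\Q_p$) given by $\zeta_j\mapsto\zeta_j^{1+p}$. Let $\Lambda=\Z_p[[\gamma-1]]$, with maximal ideal $\m$. For $j\geq l\geq 1$ we put
$$
\nu_{j,l}=(\gamma^{p^{j-1}}-1)/(\gamma^{p^{l-1}}-1)\in\m^{j-l}.
$$
Let $\mathcal{Y}_j$ be the pro-$p$ completion of $F_j^\times$, and let $\mathcal{Y}=\varprojlim\mathcal{Y}_j$ for the norm maps.

\begin{lem}
\label{local}
Let $j\geq 2$, and let $y\in 1+p\Z_p[\zeta_j]$ have norm $1$ to $\Q_p$. Then $y$ lies in the image of $\m^{j-2}\mathcal{Y}\to\mathcal{Y}_j$.
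\end{lem}

\begin{proof}
Let $1\leq l\leq j$, and let $x\in F_l^\times$ have norm $1$ to $\Q_p$. By local class field theory $x$ is a norm from every $F_i$ with $i\geq l$. By compactness it is the $l$-th component of an element of $\mathcal{Y}$. Hence $x$, viewed in $\mathcal{Y}_j$, lies in the image of $\nu_{j,l}\mathcal{Y}$.

For each $l\geq1$, the ring $\Z_p[\zeta_l]$ is the direct sum of $\Z_p[\zeta_{l-1}]$ and of the kernel of the trace to $F_{l-1}$, where $F_0=\Q_p$. For $l=1$ this holds because the degree is prime to $p$. For $l\geq2$ it is seen on the basis $1,\zeta_l,\dots,\zeta_l^{p-1}$. We decompose $p^{-1}\log y$ accordingly. Its component in $\Z_p$ vanishes, since its trace to $\Q_p$ does. Taking exponentials, we get
$$
y=y_1\cdots y_j,\qquad y_l\in F_l^\times,\qquad N_{F_l/F_{l-1}}(y_l)=1.
$$
By the first paragraph, $y_1$ is in the image of $\nu_{j,1}\mathcal{Y}$. For $l\geq2$, Hilbert's Theorem~90 gives $x\in F_l^\times$ such that
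$$
y_l=x^{\gamma^{p^{l-2}}-1}=(x^{\gamma-1})^{\nu_{l-1,1}}.
$$
Thus $y_l$ is in the image of $\nu_{l-1,1}\nu_{j,l}\mathcal{Y}\subseteq\m^{j-2}\mathcal{Y}$.
\end{proof}

Let $\X_j$ be the Galois group of the maximal abelian pro-$p$ extension of $K_j^+$ unramified outside $p$, and let $\X=\varprojlim\X_j$. Put $\mathcal{E}_j=\OO_{K_j^+}^\times\otimes\Z_p$, a torsion-free $\Z_p$-module. We use the following standard facts (see \cite[\S13.5]{Was}).
\begin{enumerate}
\item[(i)] On local units, the kernel of the reciprocity map $\mathcal{Y}_j^\Sigma\to\X_j$ is the image of $\mathcal{E}_j$. In the limit these maps give a $\Lambda$-linear map $\mathcal{Y}^\Sigma\to\X$.
\item[(ii)] The $\Lambda$-module $\X$ is finitely generated, and the kernel of $\X\to\X_j$ is $(\gamma^{p^{j-1}}-1)\X$.
\item[(iii)] The rank of the kernel of $\mathcal{E}_j\to\mathcal{Y}_j^\Sigma$ is bounded independently of $j$. This is the weak Leopoldt conjecture, which is a theorem for cyclotomic $\Z_p$-extensions; see also \cite[(10.3.25)]{NSW}.
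\end{enumerate}
Let $\mathcal{Z}=\Z_p(1)^\Sigma\subset\mathcal{Y}^\Sigma$ be the submodule formed by the systems of roots of unity. We identify it with $\Z_p^\Sigma$ by means of $(\zeta_j)_j$.

\begin{lem}
\label{injective}
The reciprocity map $\mathcal{Z}\to\X$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal{D}_j\subseteq\mathcal{E}_j$ be the submodule of elements whose image in $\mathcal{Y}_j^\Sigma$ has finite order. These modules increase with $j$, and by (iii) their rank is constant from some index $j_0$ on. For $j\geq j_0$ the quotient $\mathcal{D}_j/\mathcal{D}_{j_0}$ is finite and $\mathcal{D}_j$ is torsion-free, so $\mathcal{D}_j$ is fixed by $\Gal(K_j/K_{j_0})$.

Let $(b_v)\in\mathcal{Z}$ be in the kernel. By (i), $(\zeta_j^{b_v})_v$ is the image of an element of $\mathcal{D}_j$. It is thus fixed by $\Gal(K_j/K_{j_0})$, which means that $p^{j-j_0}$ divides each $b_v$. As $j$ is arbitrary, $b_v=0$.
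\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigidity}]
We view $\mathcal{Z}$ as a submodule of $\X$. Since $\m\mathcal{Z}=p\mathcal{Z}$, the Artin--Rees lemma gives $c\geq0$ such that $\mathcal{Z}\cap\m^i\X\subseteq p^{i-c}\mathcal{Z}$ for all $i\geq c$. We take $c_0=c+2$, and we may assume that $j>c_0$.

Let $\iota\in\Gal(K_j/K)$ send $\zeta_j$ to $\zeta_j^{-1}$. It fixes every prime above $p$, so $u'=u/\iota(u)$ is a unit. At $v\in\Sigma$ we have $u'=\zeta_j^{2a_v}y_v$, where $y_v$ satisfies the hypotheses of Lemma~\ref{local}. As $K_j$ is a CM field, the quotient of $u'$ by its complex conjugate $\overline{u'}$ is a root of unity. Let $\zeta_j^b$ be its $p$-primary part. The real unit $u'\,\overline{u'}$ then has image
$$
\bigl(\zeta_j^{4a_v-b}\,y_v^2\bigr)_{v\in\Sigma}\in\mathcal{Y}_j^\Sigma,
$$
and this element has trivial image in $\X_j$ by (i). From Lemma~\ref{local} and (ii) we deduce that $(4a_v-b)_v\in\mathcal{Z}$ belongs to
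$$
\m^{j-2}\X+(\gamma^{p^{j-1}}-1)\X=\m^{j-2}\X.
$$
Therefore $4a_v\equiv b\bmod p^{j-c_0}$ for all $v\in\Sigma$.
\end{proof}

We apply this to resolvents. Let $R$ be the ring obtained from $\OO_K$ by inverting the primes of $\bar\Sigma$, and let $\overline{R}$ be its integral closure in $\Qb$. The group $\Omega_K$ acts on $\overline{R}[X]/(X^{p^n}-1)$ through the coefficients.

\begin{prop}
\label{obstruction}
Let $a:\Omega_K\to\Z/p^n\Z$ be a continuous homomorphism, unramified at $\Sigma$. Suppose that there is a unit $r$ of $\overline{R}[X]/(X^{p^n}-1)$ such that $\sigma(r)=X^{a(\sigma)}r$ for all $\sigma\in\Omega_K$. Then the elements $a(\Frob_v)$, for $v\in\Sigma$, are all congruent modulo $p^{n-1-c_0}$.
\end{prop}

\begin{proof}
We may assume that $n\geq2$. Let $K'$ be the fixed field of $\ker a$. We represent $r$ by a polynomial of degree less than $p^n$, whose coefficients lie in $\overline{R}\cap K'$. There is a polynomial $s$ with coefficients in the same ring such that $\prod_{\xi\in\mu_p}r(\xi X)=s(X^p)$. Consider
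$$
u=\frac{\prod_{\xi\in\mu_p}r(\xi\zeta_n)}{r(\zeta_n^p)}=\frac{s(\zeta_{n-1})}{r(\zeta_{n-1})}.
$$
It is a unit of $\overline{R}$, and it belongs to $K'K_{n-1}$. An element $\sigma\in\Omega_{K_n}$ multiplies both the numerator and the denominator by $\zeta_n^{pa(\sigma)}$, so $u\in K_n$. Above $\Sigma$, the extension $K_n/K_{n-1}$ is totally ramified while $K'K_{n-1}/K_{n-1}$ is unramified. Hence $u\in K_{n-1}$.

Let $v\in\Sigma$, and let $W$ be the completion of $\OO_{K'}$ at a prime above $v$. It is unramified over $\Z_p$, and $\varphi=\Frob_v$ induces the $p$-th power map on $W/pW$. In $W[\zeta_1][X]$ we have
$$
s(X^p)\equiv r(X)^p\equiv(\varphi r)(X^p)\mod (1-\zeta_1).
$$
Since $s$ and $\varphi r$ have coefficients in $W$, it follows that $s\equiv\varphi r\bmod p$. Evaluating at $\zeta_{n-1}$, we find that
$$
u\equiv\zeta_{n-1}^{a(\Frob_v)}\mod p
$$
at $v$. We conclude by Proposition~\ref{rigidity}, with $j=n-1$.
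\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thmA}}

Let $\Sigma$ and $w$ be attached to $\p$ as in Subsection~\ref{sub_cm}. Since $[K:\Q]>2$, the set $\Sigma$ contains two distinct primes $v$ and $v'$. By Lemma~\ref{frobenius},
$$
D=w(\Frob_v)-w(\Frob_{v'})\neq0.
$$

Let $P$ generate $A[\p^n]$, and let $m\geq1$ be such that $\Psi_{L_n,\lambda}(mP)=0$. We take the unit provided by Lemma~\ref{resolvent} over $L_n$, we restrict it to the factor $\A[\p^n]^D$ of $\G^D$, and we invert the primes of $\bar\Sigma$. In view of \eqref{cocycle}, we obtain a unit $r_0$ of $\overline{R}[X]/(X^{p^n}-1)$ such that
$$
\sigma(r_0)=X^{mp^{-n}w(\sigma)}\,r_0\qquad(\sigma\in\Omega_{L_n}).
$$

We now take a norm down to $K$. Write $\Omega_K=\coprod_i s_i\Omega_{L_n}$ and put $r=\prod_i s_i(r_0)$. For $\sigma\in\Omega_K$ we have $\sigma s_i=s_{i'}h_i$, where $i\mapsto i'$ is a permutation and $h_i\in\Omega_{L_n}$. Since $w$ is a homomorphism on $\Omega_K$, we have $\sum_i w(h_i)=[L_n:K]\,w(\sigma)$. Hence the homomorphism
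$$
a=m\,p^{-n}[L_n:K]\,w
$$
takes its values in $\Z_p$, and $\sigma(r)=X^{a(\sigma)}r$ for all $\sigma\in\Omega_K$. As $a$ is unramified at $\Sigma$, Proposition~\ref{obstruction} gives
$$
\ord_p(m)-n+\ord_p[L_n:K]+\ord_p(D)\geq n-1-c_0.
$$
The group $\Gal(L_n/L)$ embeds in $(\Z/p^n\Z)^\times$, so $\ord_p[L_n:K]\leq n-1+\ord_p[L:K]$. We conclude that $\ord_p(m)\geq n-c_1$, where
$$
c_1=c_0+\ord_p[L:K]+\ord_p(D)
$$
depends neither on $n$ nor on $\lambda$. The theorem holds with $C=p^{c_1}$.\qed

\begin{proof}[Proof of Corollary~\ref{cor_class}]
There is an isogeny over $L$ from $A$ to a product $\prod A_i$, in which each $A_i$ is geometrically simple with complex multiplication over $L$ by the maximal order of a CM field $E_i$. The $A_i$ have everywhere good reduction. Let $p\geq5$ be prime to the degree of this isogeny, so that it identifies the $p$-divisible groups over $\OO_L$.

A torsion point of order prime to $p$ is divisible by $p^n$, so its torsor is trivial. The torsor of a point of $p$-power order is a fibre of multiplication by $p^n$ on the $p$-divisible group. Moreover, the class invariant of a point of a product is the exterior tensor product of those of its components, and each of these is trivial along the unit section. So $A$ has Taylor's property at $p$ if and only if every $A_i$ has it.

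If the $A_i$ are elliptic curves, this is the case by \cite[Theorem~A]{Pap}. If some $A_i$ has dimension at least two, Theorem~\ref{thmA} with $\lambda=p^n$ shows that the property fails whenever $p$ splits completely in $E_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_question}]
By \cite[Theorem~1]{Ag1}, the class $\Psi_{L_n,p^n}(P)$ is, up to sign, the pull-back of the Poincar\'e bundle to $\{P\}\times\A^t[p^n]$. The first assertion follows by taking for $P$ a generator of $A[\p^n]$. Simple CM abelian varieties exist in every dimension $g$. For $g\geq2$, choose one with multiplication by a maximal order, over a field $L$ of everywhere good reduction. An integer $Q(L,g)$ as in Question~\ref{question} would be divisible by all the odd primes which split completely in $E$, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

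\section{Maximal orders and trivial Galois modules}
\label{section_trivial}

We first prove a lifting property for cocycles of pro-$p$ groups. We deduce from it that Kummer extensions which come from the ray class field tower of $K$ are generated by roots of units, and we then return to abelian varieties. All cocycles are continuous, and generators are topological generators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A principal ideal theorem for cocycles}

\begin{prop}
\label{lifting}
Let $\Pi$ be a finitely presented pro-$p$ group with abelianisation $\Gamma$, and put
$$
d=\dim H^1(\Pi,\mathbb{F}_p)-\dim H^2(\Pi,\mathbb{F}_p).
$$
Let $Y$ be an open subgroup of $\Gamma$ generated by $d$ elements, and let $\Pi_Y$ be its inverse image in $\Pi$. Let $N'\to N$ be a surjection of compact $\Z_p[[Y]]$-modules. Then every cocycle $\kappa:Y\to N$, once inflated to $\Pi_Y$, lifts to a cocycle $\Pi_Y\to N'$.
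\end{prop}

\begin{proof}
Choose generators $y_1,\dots,y_d,z_1,\dots,z_m$ of $\Pi$, with $m\geq1$, such that the images of the $y_i$ generate $Y$. The five-term exact sequence shows that $\Pi$ has a presentation on these $d+m$ generators with $m$ relators. Let $S=\Z_p[[\Gamma]]$, on which $\sigma\in\Pi$ acts by multiplication by its image $\bar\sigma\in\Gamma$.

A cocycle from the free pro-$p$ group to $S$ takes arbitrary values on the generators, and it descends to $\Pi$ if and only if it vanishes on the relators. Thus $Z^1(\Pi,S)$ is the $S$-module of pairs of column vectors $(\mathbf{x},\mathbf{x}')\in S^d\times S^m$ such that
$$
B\mathbf{x}+B'\mathbf{x}'=0,
$$
where $B$ and $B'$, of sizes $m\times d$ and $m\times m$, are the matrices of Fox derivatives of the relators. The coboundary $\partial:\sigma\mapsto\bar\sigma-1$ corresponds to $(\mathbf{T},\mathbf{T}')$, where $T_i=\bar y_i-1$ and $T'_k=\bar z_k-1$. Setting $\Delta=\det B'$, we therefore have
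\begin{equation}
\label{cramer}
\Delta\mathbf{T}'=-\adj(B')B\,\mathbf{T}.
\end{equation}
Let $\mathbf{e}_1,\dots,\mathbf{e}_d$ be the standard basis of $S^d$. The pairs $f_i=(\Delta\mathbf{e}_i,-\adj(B')B\,\mathbf{e}_i)$ are cocycles, and \eqref{cramer} says that
\begin{equation}
\label{key}
\Delta\,\partial=\sum_{i=1}^d T_if_i.
\end{equation}

Let us compute the image of $\Delta$ in $S/(T_1,\dots,T_d)=\Z_p[\Gamma/Y]$. By \eqref{cramer} it is killed by all the $T'_k$, so it is a $\Z_p$-multiple of the sum of the elements of $\Gamma/Y$. The augmentation of $B'$ is the matrix of exponents of the $z_k$ in the relators, which is a presentation matrix of $\Gamma/Y$. Its determinant is $\#(\Gamma/Y)$ times a unit, so the multiple is a unit $\epsilon\in\Z_p^\times$. Choose representatives of $\Gamma/Y$ in $\Gamma$, one of them equal to $1$, and let $\nu\in S$ be their sum. Then $\Delta=\epsilon\nu+\sum_i T_ib_i$ with $b_i\in S$, and \eqref{key} becomes
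$$
\nu\,\partial=\sum_{i=1}^d T_i\,\epsilon^{-1}(f_i-b_i\partial).
$$

The chosen representatives form a basis of $S$ over $\Z_p[[Y]]$. We restrict the last identity to $\Pi_Y$ and take the coefficient of $1$ in this basis. We obtain cocycles $g_i:\Pi_Y\to\Z_p[[Y]]$ such that
$$
\bar\sigma-1=\sum_{i=1}^d g_i(\sigma)(\bar y_i-1)\qquad(\sigma\in\Pi_Y).
$$
The cocycle $\kappa$ corresponds to a linear map from the augmentation ideal of $\Z_p[[Y]]$ to $N$, which sends $y-1$ to $\kappa(y)$. Hence $\kappa(\bar\sigma)=\sum_i g_i(\sigma)\kappa(\bar y_i)$. If $n_i\in N'$ lifts $\kappa(\bar y_i)$, then $\sigma\mapsto\sum_i g_i(\sigma)n_i$ is the required cocycle.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Kummer generators in ray class fields}

Let $K$ be a CM field in which $p$ is unramified, and let $M$ and $\Gamma=\Gal(M/K)$ be as in Subsection~\ref{sub_cm}. Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$. It is finitely presented, with abelianisation $\Gamma$. By Tate's Euler characteristic formula \cite[(8.7.5) and (10.4.8)]{NSW}, the integer $d$ of Proposition~\ref{lifting} is
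$$
d=r_2+1,\qquad\text{where } r_2=[K:\Q]/2.
$$
Leopoldt's conjecture for $K$ and $p$ asserts that $\Gamma$ has $\Z_p$-rank $d$.

We call a finite extension $F$ of $K$ in $M$ \emph{admissible} if $\Gal(M/F)$ is generated by $d$ elements. Any finite extension in $M$ of an admissible field is admissible.

\begin{prop}
\label{units}
Let $L$ be a number field which contains $\mu_p$ and an admissible field. For every cocycle $\kappa:\Gal(LM/L)\to\mu_{p^k}$ there is $\eta\in\Zb^\times$ such that $\sigma(\eta)=\kappa(\sigma)\eta$ for all $\sigma\in\Omega_L$.
\end{prop}

\begin{proof}
The field $F=L\cap M$ is admissible, and $Y=\Gal(M/F)$ is identified with $\Gal(LM/L)$. Let $\omega$ be the Teichm\"uller character, and put $N'=\Z_p(1)\otimes\omega^{-1}$ and $N=N'/p^kN'$. The group $\Omega_K$ acts on these modules through $\Gamma$, and over $F'=F(\mu_p)\subseteq L$ they become $\Z_p(1)$ and $\mu_{p^k}$. We may thus view $\kappa$ as a cocycle $Y\to N$.

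By Proposition~\ref{lifting}, it lifts to a cocycle $\Omega_F\to N'$ unramified outside $p$. By Kummer theory, the restriction of this lift to $F'$ defines an element
$$
x\in H^1(\OO_{F'}[1/p],\Z_p(1))=\OO_{F'}[1/p]^\times\otimes\Z_p,
$$
on which $\Gal(F'/F)$ acts through $\omega$.

The ramification indices of $p$ in $F$ are powers of $p$. So $F'/F$ has degree $p-1$ and is totally ramified at every prime above $p$. The valuations of $x$ at these primes are therefore both fixed by $\Gal(F'/F)$ and multiplied by the non-trivial character $\omega$. Hence they vanish, and $x\in\OO_{F'}^\times\otimes\Z_p$. Reducing modulo $p^k$ and restricting to $L$, we see that the class of $\kappa$ is the Kummer class of a unit. We take for $\eta$ a suitable $p^k$-th root of this unit.
\end{proof}

\begin{lem}
\label{admissible}
Assume Leopoldt's conjecture for $K$ and $p$.
\begin{enumerate}
\item[(1)] Admissible fields exist.
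\item[(2)] If $p$ splits completely in $K$ and $\Sigma$ is a $p$-adic type, there is an admissible field $H_\Sigma$ unramified at $\Sigma$.
\item[(3)] If every unit of $K$ which is locally a $p$-th power at all places above $p$ is a $p$-th power, then the Hilbert $p$-class field of $K$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gamma$ is finitely generated of rank $d$, whence (1).

Let $U=\prod_{v\mid p}U_v$ be the product of the groups of principal local units, which is free of rank $2r_2$ over $\Z_p$. Let $\mathcal{E}=\OO_K^\times\otimes\Z_p$. Since $\mu_p\not\subset K$ and $p$ is odd, $\mathcal{E}$ is free of rank $r_2-1$ and is fixed by complex conjugation. By class field theory, the cokernel of $\mathcal{E}\to U$ is the Galois group of $M$ over the Hilbert $p$-class field. In case (3) the map $\mathcal{E}\to U$ is injective modulo $p$, so its cokernel is generated by $d$ elements.

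In case (2), complex conjugation exchanges $\Sigma$ and $\bar\Sigma$, so the image of $\mathcal{E}$ meets $\prod_{v\in\Sigma}U_v$ trivially. The inertia groups at $\Sigma$ therefore generate a subgroup $I\simeq\Z_p^{d-1}$ of $\Gamma$. Together with an element of infinite order modulo $I$, it generates an open subgroup with $d$ generators. We take for $H_\Sigma$ the fixed field of this subgroup.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thmB}}

We let $H$ be an admissible field. If $p$ splits completely in $K$, we require it to contain a field $H_\Sigma$ as in Lemma~\ref{admissible} for each of the finitely many $p$-adic types. In the situation of Lemma~\ref{admissible}~(3), we take for $H$ and for all the $H_\Sigma$ the Hilbert $p$-class field.

\medskip

(a) Let $P\in A(L)[p^\infty]$. The order $\mathfrak{M}$ is the product of the rings $\OO_{L(Q)}$, where $Q$ runs through representatives of the Galois orbits of $\G^D(\Qb)$. Replacing $L$ by $L(Q)$, we have to show that $Q^*\Psi_{L,\lambda}(P)=0$ for $Q\in\G^D(L)$. This ideal class has $p$-power order, so its vanishing may be checked after an extension of degree prime to $p$. We may thus assume that $\mu_p\subset L$ and that $\rho=\rho_1$.

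Choose $P'\in A[p^\infty]$ with $\lambda P'=P$. The cocycle $\sigma\mapsto\langle\sigma P'-P',Q\rangle$ takes its values in some $\mu_{p^k}$, and it factors through $\Gal(LM/L)$ by Lemma~\ref{factor}. Proposition~\ref{units} provides the unit required in Lemma~\ref{resolvent}~(2).

\medskip

(b) It is enough to treat a generator $P$ of $A(L)[\p^\infty]=A[\p^n]$, for each $\p\mid p$. We now write $k$ for $\ord_\p(\lambda)$. If $k=0$ then $P\in\lambda A(L)$ and there is nothing to prove. Otherwise $1\leq k\leq n$, because $A[\lambda]\subseteq A(L)$, and \eqref{cocycle} applies. Let $\Sigma$ and $w$ be attached to $\p$, put $c=p^{-n}w$, and let $\zeta\in L$ be a primitive $p^{k+1}$-th root of unity.

The group scheme $\A[\p^k]^D$ is $\mu_{p^k}$ above $\Sigma$, and it is \'etale at all other places by Lemma~\ref{frobenius}. Its algebra over $\Zb$ is therefore the subring
$$
\mathfrak{A}'\subset\Qb[X]/(X^{p^k}-1)
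$$
of those elements whose values on $\mu_{p^k}$ are algebraic integers and whose coefficients are integral at the places above $\Sigma$. An element of $\mathfrak{A}'$ all of whose values are units is invertible, since $\mathrm{Map}(\mu_{p^k},\Zb)$ is integral over $\mathfrak{A}'$. Units of $\mathfrak{A}'$ pull back to $\G^D$ along the projection onto $\A[\p^k]^D$. By Lemma~\ref{resolvent}~(1), it is thus enough to find $r\in\mathfrak{A}'^{\times}$ such that
\begin{equation}
\label{goal}
\sigma(r)=X^{c(\sigma)}r\qquad(\sigma\in\Omega_L).
\end{equation}

Let $F$ be the fixed field of $\{\sigma\in\Gal(M/H_\Sigma):c(\sigma)\in\Z_p\}$. It is admissible and contained in $L$. Let $F'/F$ be the cyclic extension cut out by $c$ modulo $p^{k+1}$. Since $H_\Sigma$ and $w$ are unramified at $\Sigma$, the field $F'$ is unramified over $\Q$ at the places above $\Sigma$.

Proposition~\ref{units}, applied to the field $F(\zeta)$, gives $\eta\in\Zb^\times$ such that
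$$
\sigma(\eta)=\zeta^{c(\sigma)}\eta\qquad(\sigma\in\Omega_{F(\zeta)}).
$$
In particular $\eta$ belongs to $F'(\zeta)$, which is abelian over $F$. The minimal polynomial of $\zeta-1$ over $\Q$ is an Eisenstein polynomial at every place of $F'$ above $\Sigma$. Consequently $\Gal(F'(\zeta)/F')=(\Z/p^{k+1}\Z)^\times$, and $\eta=h(\zeta)$ for a polynomial $h\in F'[X]$ whose coefficients are integral above $\Sigma$. We put
$$
r=h(\zeta X)/h(\zeta).
$$
The coefficients of $r$ are integral above $\Sigma$. For $\xi\in\mu_{p^k}$, let $\tau_\xi\in\Gal(F'(\zeta)/F')$ send $\zeta$ to $\zeta\xi$. Then $r(\xi)=\tau_\xi(\eta)/\eta$ is a unit, and so $r\in\mathfrak{A}'^{\times}$. Finally, an element $\sigma\in\Omega_L$ fixes $\xi$ and commutes with $\tau_\xi$ on $F'(\zeta)$, so that
$$
(\sigma r)(\xi)=\frac{\tau_\xi(\zeta^{c(\sigma)}\eta)}{\zeta^{c(\sigma)}\eta}=\xi^{c(\sigma)}r(\xi).
$$
This is \eqref{goal}, and Theorem~\ref{thmB} is proved.\qed

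%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
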